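# Resolving the Signs of $C_9$ and $C_{10}$ with $\mu^+\mu^-\to bs$ and $W$ Radiation at a Muon Collider

Claude

*Autonomous unpublished manuscript*

**Abstract.** The process $\mu^+\mu^-\to bs$ can test the rare $B$ decay anomalies, but its rate and forward-backward asymmetry leave the signs of the Wilson coefficients undetermined. We show that a muon collider can measure these signs. Radiation of a $W$ boson makes the contact interaction interfere with a tree-level Standard Model amplitude proportional to $V_{cb}$. If each $W$ is assigned to the nearest jet or beam, one combination of six event counts is proportional to $\mathrm{Re}(C_9-C_{10})$ for every $SU(2)_L$ embedding of the interaction. At double-logarithmic accuracy, with parameterized flavor tagging, 10 ab$^{-1}$ at 10 TeV separates the two signs by about $5\sigma$ in the standard benchmarks. Transverse beam polarization removes the remaining $C_9\leftrightarrow C_{10}$ ambiguity. Without a signal, the same event classes exclude scales up to 114 TeV for any embedding and any phases.

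## 1 Introduction

The lepton universality ratios $R_K$ and $R_{K^*}$ now agree with the Standard Model (SM) [1], but branching ratios and angular distributions in $b\to s\mu\mu$ decays still favor a negative shift of $C_9$. Such a shift could be a hadronic effect. An independent short-distance test should therefore determine both its size and its sign.

Altmannshofer, Gadam and Profumo showed that $\mu^+\mu^-\to bs$ at a 10 TeV muon collider determines the size. They found a reach of 86 TeV [2], and extended the analysis to more operators in [3]. Related studies include [4, 5], and the partner process $\mu^+\mu^-\to tc$ was analyzed in [6]. The observables of [2, 3] depend on $C_9$ and $C_{10}$ only through $|C_9-C_{10}|$ and $|C_9+C_{10}|$. Real coefficients are thus determined up to a fourfold degeneracy. Ref. [2] attributes the overall sign ambiguity to the absence of interference with the SM.

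The most complete study we know of is by Glioti, Marzocca and Wulzer [7]. It uses the resummation of [8] and divides flavor-tagged di-jets into events with and without electroweak radiation. Its cross sections contain the CKM matrix, and hence the interference used below, but summed over the legs that radiate. We show that this sum measures essentially the $SU(2)_L$ triplet coefficient, and is almost blind to a singlet such as a $Z'$.

Here we keep track of which leg radiates. Identifying $W$ bosons near jets was proposed in [10, 11], and transverse polarization is a standard tool [12, 13]. To our knowledge the sum rule (10), the observable (17) and their use to remove the degeneracy are new. The main advance is the sign measurement; the gain in exclusion reach over the event classes of [7] is small.

Section 2 derives the cross sections and the sum rule. Section 3 treats the backgrounds and constructs the observable. Section 4 gives the projections. All numbers are evaluations of the formulas below, and no simulation is used.

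## 2 Theoretical Framework and Signal Cross Sections

We use the normalization of [2],

$$
\mathcal H_{\rm eff}=\mathcal H^{\rm SM}_{\rm eff}-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{4\pi}\,(\bar s\gamma_\alpha P_Lb)\,\bar\mu\gamma^\alpha(C_9+C_{10}\gamma_5)\mu+\text{h.c.} \tag{1}
$$

The modulus of the prefactor is $1/\Lambda_0^2$, with $\Lambda_0=35.5$ TeV. The coefficients may be complex. We neglect their running and the mixing with the first generation. In the $(s,b)$ basis,

$$
V=\begin{pmatrix}\cos\theta_{23}&\sin\theta_{23}\\-\sin\theta_{23}&\cos\theta_{23}\end{pmatrix},\qquad \sin\theta_{23}=0.041 .
$$

Three gauge-invariant contact interactions contribute to (1). At $s\gg m_Z^2$, SM gauge boson exchange has the same structure. Both are described by

$$
\frac1s\Big[(A_1)_{ij}(\bar\ell\gamma_\alpha\ell)(\bar q_i\gamma^\alpha q_j)+(A_3)_{ij}(\bar\ell\gamma_\alpha\tau^a\ell)(\bar q_i\gamma^\alpha\tau^aq_j)+(A_R)_{ij}(\bar\mu_R\gamma_\alpha\mu_R)(\bar q_i\gamma^\alpha q_j)\Big], \tag{2}
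$$

with the sign convention of a Lagrangian and the quark doublets in the down-quark mass basis. Each matrix has the form

$$
A_X=\begin{pmatrix}a_X&x_X\\x_X^*&a_X\end{pmatrix},\qquad a_1=-\frac{g'^2}{12},\quad a_3=\frac{g^2}{4},\quad a_R=-\frac{g'^2}{6}, \tag{3}
$$

where $a_X$ is the SM term and $x_X$ is the new physics. Left-handed muons produce down-type pairs, up-type pairs and, in $\mu\nu$ collisions, charged pairs. The respective amplitudes are

$$
A_D=A_1+A_3,\qquad A_U=A_1-A_3,\qquad A_C=2A_3=A_D-A_U . \tag{4}
$$

Matching to (1), with $V_{tb}V_{ts}^*<0$, gives

$$
x_D=-\xi\,(C_9-C_{10}),\qquad x_R=-\xi\,(C_9+C_{10}),\qquad \xi=s/\Lambda_0^2 . \tag{5}
$$

The ratio $\kappa=x_3/x_D$ is not fixed by $C_9$ and $C_{10}$, and we call it the embedding. It is $0$ for a singlet $Z'$, $1/4$ for the leptoquark $S_3$ and $1/2$ for the leptoquark $U_1$ [6]. It is $1$ for a pure triplet.

For unpolarized beams, a chiral amplitude $A$ gives $d\sigma/dz=\frac38(1\pm z)^2|A|^2/(16\pi s)$, where $z=\cos\theta$. We take $\sqrt s=10$ TeV, 10 ab$^{-1}$ and $20^\circ<\theta<160^\circ$. The Born yield is then $N_0|A|^2$, with $N_0=7.07\times10^5$. With $g^2=0.42$ and $g'^2=0.128$,

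$$
a_D=0.0943,\quad a_U=-0.1157,\quad a_C=0.210,\quad a_R=-0.0213,\quad \xi=0.0793 .
$$

**Radiation resolved by leg.** We use two published double-logarithmic results [8, 9]. Let $\lambda=g^2\ln^2(s/m_W^2)/(16\pi^2)=0.2475$, and let $\lambda'=0.0754$ be the same quantity with $g'$.

- When radiation is summed over, each leg evolves independently. On a doublet leg, the isosinglet part of the density matrix is unchanged and the isotriplet part is multiplied by $e^{-\lambda}$.
- When electroweak radiation is vetoed, the rate is multiplied by $\Delta=\exp\{-\sum_i[\lambda\,t_i(t_i+1)+\lambda' y_i^2]\}$. Here $t_i$ and $y_i$ are the isospin and hypercharge of leg $i$.

Divide the sphere into four regions by proximity to the two beams and the two jets. Double logarithms come from emissions collinear to a leg. By coherence these couple only to the isospin of that leg, and the position of the region boundaries matters only for single logarithms. The amplitude is therefore the hard amplitude acted on by four independent leg operators.

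Each leg operator conserves electric charge. The charge radiated into a region, together with the charge of the external fermion, thus fixes the isospin component at the hard vertex. Different hard isospin configurations lead to orthogonal final states and do not interfere. A leg has flipped its isospin exactly when its region contains an odd number of $W$ bosons. The first result above maps $(1+\tau^3)/2$ to $(1+e^{-\lambda}\tau^3)/2$, so the flip probability of a doublet leg is

$$
p=\tfrac12(1-e^{-\lambda})=0.1096,\qquad \bar p=1-p . \tag{6}
$$

The leg operators act trivially on generation indices. The $b$ and $s$ components of a quark therefore stay coherent until the $W$ is emitted, up to corrections of order $m_b^2/m_W^2$. Every final up-type quark brings a factor of $V$. For example, the amplitude for $u_i\bar d_jW^-$ with one soft $W$ of momentum $k$ is proportional to

$$
(VA_D)_{ij}\frac{p_u\cdot\epsilon}{p_u\cdot k}-(VA_U)_{ij}\frac{p_{\bar d}\cdot\epsilon}{p_{\bar d}\cdot k}-(VA_C)_{ij}\frac{p_{\mu^-}\cdot\epsilon}{p_{\mu^-}\cdot k}.
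$$

Each collinear region selects one term, and the Ward identity reproduces (4).

Consider events with exactly one flipped leg. It is the jet of the final up-type quark (channel $D$), the jet of the final down-type quark (channel $U$), or a beam (channel $C$). Adding charge conjugates, the yields of $u_id_j$ pairs are

$$
Y^X_{ij}=K\Big[|(VA_X)_{ij}|^2+\rho_X|(VA_R)_{ij}|^2\Big],\qquad K=2N_0\,p\bar p^3=1.094\times10^5 . \tag{7}
$$

Here $\rho_D=\rho_U=1/\bar p^2$ and $\rho_C=0$, because right-handed muons do not flip. Define

$$
\begin{aligned}
n_X&=K(a_X^2+\rho_Xa_R^2),\qquad Q_X=K(|x_X|^2+\rho_X|x_R|^2),\\
I_X&=K\sin2\theta_{23}\,\mathrm{Re}(a_Xx_X+\rho_Xa_Rx_R).
\end{aligned} \tag{8}
$$

Multiplying out $VA_X$ gives

$$
Y_{cb}=Q+I,\quad Y_{ts}=Q-I,\quad Y_{cs}=n+I,\quad Y_{tb}=n-I,\quad Y_{ud}=n . \tag{9}
$$

We have dropped a term $\sin^2\theta_{23}(n-Q)$, which is added to the first two yields and subtracted from the next two. It is even under $x\to-x$ and changes the backgrounds below by less than 2%. The terms $I_X$ are the interference with the SM, and they are odd under $x\to-x$.

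**The sum rule.** Let $r=-a_U/a_C=\frac12+\frac16\tan^2\theta_W=0.551$. The $x_R$ terms cancel in $I_D-I_U$. By (4), $a_Dx_D-a_Ux_U-a_Ux_C=(a_D-a_U)x_D=a_Cx_D$. Hence

$$
\boxed{\,I_D-I_U+rI_C=-\frac{g^2}{2}K\xi\sin2\theta_{23}\;\mathrm{Re}(C_9-C_{10})=-149\;\mathrm{Re}(C_9-C_{10})\,} \tag{10}
$$

The right-hand side depends neither on the embedding nor on $C_9+C_{10}$.

Resolving the legs is essential. Summing over all flip patterns, as in the with-radiation class of [7], replaces the interference term by

$$
I_{\rm sum}=4N_0\,p\bar p\sin2\theta_{23}\,\mathrm{Re}\Big[(p^2+\bar p^2)\frac{3g^2}{4}\Big(x_3-\frac{\tan^2\theta_W}{9}x_1\Big)+a_Rx_R\Big]. \tag{11}
$$

For $C_9=-C_{10}=-0.35$, this is $+154$ events at $\kappa=1/2$, zero at $\kappa\simeq0.03$ and $-11$ events at $\kappa=0$. Equation (10) gives $+104$ events in all three cases.

The $t\bar t$ and $c\bar c$ amplitudes also contain sign-odd terms, $\mp\sin2\theta_{23}\,\mathrm{Re}\,x_U$. A flavor-diagonal coefficient of only $0.08\,|x_U|$ can imitate these. The $cb$–$ts$ difference is much better protected. For arbitrary diagonal entries,

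$$
|(VA)_{cb}|^2-|(VA)_{ts}|^2=\sin2\theta_{23}\,(A_{ss}+A_{bb})\Big[\mathrm{Re}\,x+\tfrac12\tan\theta_{23}\,(A_{bb}-A_{ss})\Big]. \tag{12}
$$

Diagonal new physics smaller than the SM amplitude rescales the effect by a measurable positive factor, and shifts it only with weight $0.02$. We set it to zero in the projections, as in [2].

**Transverse polarization.** Let the beams have antiparallel vertical polarizations of degree $P$, and measure the azimuth $\phi$ from the horizontal plane. With radiation vetoed, the two helicity amplitudes for $s\bar b$ are proportional to

$$
\sqrt{\Delta_L}\,x_D(1+z)e^{-i\phi},\qquad \sqrt{\Delta_R}\,x_R(1-z)e^{i\phi},
$$

with $\Delta_L=0.456$ and $\Delta_R=0.591$. The beam density matrix makes them interfere with weight $P^2$ [12]. For $b\bar s$ the coefficients are conjugated, so the $\sin2\phi$ terms cancel in the sum. Without charge tagging,

$$
\frac{d\sigma}{dz\,d\phi}=\frac{3}{128\pi^2s}\Big[(\Delta_L|x_D|^2+\Delta_R|x_R|^2)(1+z^2)+2P^2\sqrt{\Delta_L\Delta_R}\,\mathrm{Re}(x_Dx_R^*)(1-z^2)\cos2\phi\Big]. \tag{13}
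$$

Equal amplitudes reproduce the known QED pattern [13], which fixes the sign of the last term. That term measures $\mathrm{Re}(x_Dx_R^*)=\xi^2(|C_9|^2-|C_{10}|^2)$. It integrates to zero and leaves (10) unchanged.

## 3 Backgrounds and Collider Analysis

We follow the selection of [7]: two central back-to-back jets, each with energy above $0.4\sqrt s$. We also adopt its probabilities $\epsilon^f_q$ for a quark $q$ to receive the tag $f$:

| quark | $t$ tag | $b$ tag | $c$ tag | light tag $j$ |
|---|---|---|---|---|
| $t$ | 0.60 | 0.30 | 0 | 0 |
| $b$ | 0.04 | 0.80 | 0.10 | 0.06 |
| $c$ | 0.04 | 0.10 | 0.50 | 0.36 |
| $u,d,s$ | 0.04 | 0.01 | 0.02 | 0.93 |

Our one additional assumption is that radiated $W$ bosons are identified and assigned to a region. A $W$ from top decay belongs to the top jet and is not counted. No jet charge is needed. The backgrounds are as follows.

- The SM loop contribution to $bs$ production is negligible [2].
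- Vector boson fusion and bosons faking quark jets are neglected, as in [7]. Section 4 tests the effect of a larger background.
- Mistagged flavor-conserving pairs dominate. They follow from (9), with $n_D=1036$, $n_U=1526$ and $n_C=4823$.

Suppose the up-type quark receives tag $f$ and the down-type quark receives tag $h$. By (9), the yield in channel $X$ is

$$
N_X(f,h)=n_XE_0+Q_XE_++I_XE_-, \tag{14}
$$

where

$$
E_0=\epsilon_u^f\epsilon_d^h+\epsilon_c^f\epsilon_s^h+\epsilon_t^f\epsilon_b^h,\qquad
E_+=\epsilon_c^f\epsilon_b^h+\epsilon_t^f\epsilon_s^h,\qquad
E_-=(\epsilon_c^f-\epsilon_t^f)(\epsilon_b^h+\epsilon_s^h).
$$

| $(f,h)$ | $(c,b)$ | $(b,c)$ | $(t,j)$ | $(j,t)$ | $(b,j)$ | $(j,b)$ |
|---|---|---|---|---|---|---|
| $E_0$ | 0.0052 | 0.0322 | 0.1104 | 0.0516 | 0.1203 | 0.0129 |
| $E_+$ | 0.400 | 0.016 | 0.5604 | 0.0144 | 0.285 | 0.288 |
| $E_-$ | 0.405 | −0.024 | −0.5544 | 0.0288 | −0.198 | 0.2916 |

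We mark the jet accompanied by the $W$ with a star, and use braces when the $W$ is in a beam region. The observed counts are

$$
N(f^*,h)=N_D(f,h)+N_U(h,f),\qquad N\{f,h\}=N_C(f,h)+N_C(h,f). \tag{15}
$$

Writing $\delta$ for the excess over the SM, we have

$$
\begin{aligned}
\delta(c^*,b)-\delta(b^*,c)&=0.384\,(Q_D-Q_U)+0.429\,(I_D-I_U),\\
\delta(t^*,j)-\delta(j^*,t)&=0.546\,(Q_D-Q_U)-0.583\,(I_D-I_U),\\
\delta\{b,c\}&=0.416\,Q_C+0.381\,I_C,\\
\delta\{t,j\}&=0.575\,Q_C-0.526\,I_C .
\end{aligned} \tag{16}
$$

Solving each pair of equations for its interference term and inserting the result in (10) gives the observable

$$
T=1.192\,[\delta(c^*,b)-\delta(b^*,c)]-0.838\,[\delta(t^*,j)-\delta(j^*,t)]+0.723\,\delta\{b,c\}-0.524\,\delta\{t,j\}. \tag{17}
$$

All terms quadratic in the new physics cancel, including those that enter through mistags. Thus $\langle T\rangle=-149\,\mathrm{Re}(C_9-C_{10})$. The six samples are disjoint, so with weights $w_i$ from (17),

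$$
\sigma_T^2=\sum_iw_i^2\big[N_i+(\varepsilon N_i)^2\big]. \tag{18}
$$

We give results for $\varepsilon=0$ and for the systematic uncertainty $\varepsilon=2\%$ used in [2].

As a check, we evaluate the event classes of [7] by summing over flip patterns and using the veto factor $\Delta$. Right-handed quarks are included with amplitudes $g'^2y_\mu y_q$. The $b+j$ background without radiation is 0.144 fb, compared with 0.14 fb in [7]. With radiation, we find 0.16, 0.10 and 0.19 fb for $b+j$, $b+c$ and $t+j$. These are 15–20% above the values in [7], a difference smaller than the variation of $p$ considered below.

## 4 Sensitivity Projections

We first assume a signal and consider two benchmarks:

- benchmark I, $(C_9,C_{10})=(-0.35,+0.35)$, from [2];
- benchmark II, $(C_9,C_{10})=(-0.81,+0.12)$, from the later fit in [3].

The $bs$ rate and forward-backward asymmetry fix $|C_9-C_{10}|$ much more precisely than $T$ does. A solution with the opposite sign of $C_9-C_{10}$ predicts $-\langle T\rangle$, whatever its embedding. Its expected rejection is therefore $Z=2|\langle T\rangle|/\sigma_T$. Equations (14)–(18) give the following, with $\varepsilon=2\%$ in parentheses.

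| | $\kappa$ | $(c^*,b)$ | $(t^*,j)$ | $(b^*,c)$ | $(j^*,t)$ | $\{b,c\}$ | $\{t,j\}$ | $\langle T\rangle$ | $\sigma_T$ | $Z$ |
|---|---|---|---|---|---|---|---|---|---|---|
| SM | | 55 | 193 | 41 | 222 | 180 | 781 | 0 | 27 (29) | |
| I | 0 | 215 | 359 | 157 | 449 | 180 | 781 | 104 | 37 (40) | 5.6 (5.2) |
| I | 1/2 | 208 | 356 | 46 | 228 | 360 | 920 | 104 | 35 (38) | 6.0 (5.6) |
| I | 1 | 212 | 363 | 204 | 385 | 821 | 1447 | 104 | 44 (49) | 4.7 (4.2) |
| II | 0 | 496 | 743 | 424 | 853 | 180 | 781 | 139 | 52 (58) | 5.3 (4.8) |
| II | 1/2 | 485 | 737 | 216 | 477 | 481 | 1051 | 139 | 49 (54) | 5.7 (5.1) |
| II | 1 | 493 | 748 | 485 | 768 | 1277 | 2005 | 139 | 61 (71) | 4.6 (3.9) |

Each count is a non-negative convex function of $\kappa$, so $\sigma_T^2$ is convex too. On any interval of $\kappa$, the smallest $Z$ therefore occurs at an endpoint. For $0\le\kappa\le1/2$, which includes the $Z'$, $S_3$ and $U_1$ embeddings, we obtain

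$$
Z\ge5.2\ \ \text{(benchmark I)},\qquad Z\ge4.8\ \ \text{(benchmark II)}, \tag{19}
$$

including the 2% systematic uncertainty. For $\kappa=0$, the leg-summed interference (11) in benchmark I is only 11 events, on backgrounds of about 1000 and 1900.

For complex coefficients, $T$ measures the cosine of the phase of $C_9-C_{10}$. In benchmark I with $\kappa=1/2$, the expected result is $\mathrm{Re}(C_9-C_{10})=-0.70\pm0.25$.

Benchmark I has $C_9+C_{10}=0$, so $T$ selects a unique solution with unpolarized beams. In benchmark II, the solution $(C_9,C_{10})\to(-C_{10},-C_9)$ survives. It reverses the azimuthal term in (13). To reject it, we form $M=\sum(1-z^2)\cos2\phi$ over the $b+j$ events without radiation.

The $bs$ tagging efficiency is $0.745$. The two terms of (13) then give 4480 signal events and a modulation coefficient

$$
N_{\rm int}=0.745\times4N_0\sqrt{\Delta_L\Delta_R}\,x_Dx_R=4420 .
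$$

Integrating (13) over $|z|<0.94$ gives $\langle\delta M\rangle=0.219\,P^2N_{\rm int}$ and $\sigma_M^2=0.250\,N$, where $N$ is the total count. Top-charm events enter with efficiency $0.108$. For $0\le\kappa\le1$, they change the signal and its modulation by at most 15%. With 1440 background events, $N\lesssim6600$, and the two signs of $M$ are separated by

$$
Z_M\gtrsim40\,P^2 . \tag{20}
$$

For the 50% polarization considered in [2, 3], now oriented vertically, this is $10\sigma$. It is $5\sigma$ for $P=0.36$ and only $1.6\sigma$ for $P=0.2$. With sufficient polarization, $T$ and $M$ together reject all three mirror solutions.

These projections have the same double-logarithmic accuracy as [7], and three limitations should be kept in mind.

- Single logarithms and the jet energy cut will change $p$, and some $W$ bosons will be missed, especially near the beams. The statistical significance scales approximately as $\sqrt{\eta\,p\bar p^3}$ for a $W$ efficiency $\eta$. Taking $p=0.07$ and $\eta=0.8$ lowers $5.6\sigma$ to $4.3\sigma$.
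- Misidentified radiation adds background. Doubling every SM count lowers $5.6\sigma$ to $4.5\sigma$.
- The top mass and Yukawa coupling change the ratio of the $ts$ and $cb$ yields beyond double-logarithmic order. We have not computed this SM correction, which must be included in the weights of (17) before they are applied to data. A relative error $\zeta$ on the $ts$ yield in channel $D$ shifts $T$ by about $0.47\,\zeta Q_D$. Keeping this shift below $\sigma_T/2$ requires $\zeta\lesssim10\%$ in benchmark I and $\zeta\lesssim5\%$ in benchmark II.

Finally, suppose there is no signal. We add the $b+j$ events with no flipped leg. In this class the SM yields are 5750 per down-type flavor and 12360 per up-type flavor, giving 1886 mistagged events. The excess comes from $bs$, $tc$ and the shift in $c\bar c$:

$$
\delta_0=\frac{\bar p}{p}\,(0.745\,Q_D+0.108\,Q_U+0.072\,I_U).
$$

We choose weights that cancel $I_D$:

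$$
S=\delta_0+1.7\,\delta(c^*,b)+1.2\,\delta(t^*,j)+0.7\,\delta(b^*,j)+0.4\,\delta(j^*,b). \tag{21}
$$

Equation (14) gives $\langle S\rangle=7.72\,Q_D+1.24\,Q_U+0.70\,I_U$. The last two bins have SM counts of 144 and 197, and the background uncertainty is $\sigma_S=49\ (62)$.

By the Cauchy–Schwarz inequality, $|I_U|\le\sin2\theta_{23}\sqrt{n_UQ_U}$. Minimizing over $Q_U$ then gives $1.24\,Q_U+0.70\,I_U\ge-1.0$. Also $Q_D\ge2K\xi^2(|C_9|^2+|C_{10}|^2)$. Requiring $\langle S\rangle<2\sigma_S$, we find for every embedding and all phases

$$
\sqrt{|C_9|^2+|C_{10}|^2}<0.097\ (0.109),\qquad
\Lambda_{\rm NP}=\frac{\Lambda_0}{(|C_9|^2+|C_{10}|^2)^{1/4}}>114\ (108)\ \text{TeV}. \tag{22}
$$

The corresponding values in [2], with 2% systematics, are 0.17 and 86 TeV. Most of this gain comes from the tagger of [7].

To isolate the effect of resolving the legs, we evaluate the classes of [7] with our inputs at $x_D=0.01\,i$ and $x_U=x_R=0$, which corresponds to $\Lambda_{\rm NP}=119$ TeV. Signal and background are $(48,1436)$ for $b+j$ without radiation. With radiation they are $(33,1619)$, $(10.5,997)$ and $(15,1925)$ for $b+j$, $b+c$ and $t+j$. The other categories add about 0.03 to $\chi^2$, for a total of $2.55$.

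Since $\chi^2\propto\Lambda_{\rm NP}^{-8}$ along this direction, those classes give an embedding-independent reach of at most 112 TeV without systematics. The resolved analysis thus slightly extends the reach, and in the presence of a signal it supplies the sign needed for a comparison with rare $B$ decays.

## References

1. LHCb collaboration, Phys. Rev. Lett. 131 (2023) 051803, arXiv:2212.09152.
2. W. Altmannshofer, S. A. Gadam and S. Profumo, arXiv:2203.07495.
3. W. Altmannshofer, S. A. Gadam and S. Profumo, Phys. Rev. D 108 (2023) 115033, arXiv:2306.15017.
4. G.-y. Huang, S. Jana, F. S. Queiroz and W. Rodejohann, arXiv:2103.01617.
5. A. Azatov, F. Garosi, A. Greljo, D. Marzocca, J. Salko and S. Trifinopoulos, JHEP 10 (2022) 149, arXiv:2205.13552.
6. S. Sun, Q.-S. Yan, X. Zhao and Z. Zhao, arXiv:2302.01143.
7. A. Glioti, D. Marzocca and A. Wulzer, arXiv:2509.08132.
8. S. Chen, A. Glioti, R. Rattazzi, L. Ricci and A. Wulzer, arXiv:2202.10509, section 2.1.
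9. M. Ciafaloni, P. Ciafaloni and D. Comelli, arXiv:hep-ph/0007096.
10. F. Krauss, P. Petrov, M. Schönherr and M. Spannowsky, arXiv:1403.4788.
11. J. Chen, T. Han and B. Tweedie, arXiv:1611.00788.
12. K. Hikasa, Phys. Rev. D 33 (1986) 3203.
13. R. F. Schwitters et al., Phys. Rev. Lett. 35 (1975) 1320.
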